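\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hdim}{H.dim}
\DeclareMathOperator{\NE}{NE}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Dimension of the set of nonergodic directions]
{A short proof of Cheung's theorem\\ on nonergodic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheung proved that the nonergodic directions of a rectangular billiard with
a wall of Diophantine length form a set of Hausdorff dimension $1/2$. We
give a short proof in which the partial quotients of the slope are chosen
one at a time. The only counting required concerns the visits of a circle
rotation to an arc.
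\end{abstract}

\maketitle

\section{Introduction}

The billiard in a rational polygon $Q$ unfolds to a family of linear flows
on a flat surface, one for each direction. Write $\NE(Q)$ for the set of
directions in which the flow is not ergodic with respect to area. This set
has measure zero \cite{KMS}. Masur \cite{Ma} proved that the nonergodic
directions of any holomorphic quadratic differential on a compact Riemann
surface form a set of Hausdorff dimension at most $1/2$. In particular,
$\Hdim\NE(Q)\le1/2$.

For $0<\lambda<1$ let $Q_\lambda$ be the table $[-1,1]\times[0,1]$ with a
wall along $\{0\}\times[\lambda,1]$. Let $\|x\|$ denote the distance from
$x$ to the nearest integer. A real number $\beta$ is \emph{Diophantine} if
there are $c,\kappa>0$ such that
\begin{equation}\label{E:dio}
 \|q\beta\|\ge c\,q^{-\kappa}\qquad\text{for all integers } q\ge1.
\end{equation}
Our purpose is to reprove the following result, which shows that Masur's
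bound is attained.

\begin{theorem}[Cheung \cite{Ch}]\label{T:main}
If $\lambda$ is Diophantine, then $\Hdim\NE(Q_\lambda)=1/2$.
\end{theorem}

The flows on $Q_\lambda$ are suspensions of skew products studied by Veech
\cite{V}. Cheung obtains nonergodic directions as limits of slits, using a
criterion of Masur and Smillie \cite{MS}. To find enough slits he estimates
the density of primitive lattice points in thin parallelograms, introduces
a class of normal slits to which the estimate applies, and bounds the
number of children of a normal slit that fail to be normal. Cheung, Hubert
and Masur \cite{CHM} built on that construction to determine the dimension
for every $\lambda$, and Wei \cite{W} extended their result to slits in an
arbitrary direction. Normality and primitive lattice points are also the
basis of the work of Wei and Yang \cite{WY} on eigenforms in genus two.
Neither is needed below.

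We deduce Theorem~\ref{T:main} from a statement about continued fractions.
For an irrational $\alpha=[0;a_1,a_2,\dots]$ with convergents $p_n/q_n$
(where $q_{-1}=0$, $q_0=1$) one has \cite{Kh}
\begin{equation}\label{E:cf}
 q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad
 p_{n+1}q_n-p_nq_{n+1}=(-1)^n,\qquad
 |q_n\alpha-p_n|<\frac1{q_{n+1}}.
\end{equation}
Let $S(\beta)$ be the set of irrational $\alpha\in(0,1)$ for which
$\sum_n\|q_n\beta\|<\infty$.

\begin{lemma}[Summability implies nonergodicity]\label{L:crit}
If $\alpha\in S(\lambda/2)$, then the direction of $(1,\alpha)$ belongs to
$\NE(Q_\lambda)$.
\end{lemma}

This criterion is not new. It goes back to Veech \cite{V}, and in the
present form it is contained, with its converse, in the work of Guenais and
Parreau \cite[Prop.~1, Cor.~1]{GP}. We include a complete proof.

\begin{theorem}\label{T:cf}
If $\beta$ is Diophantine, then $\Hdim S(\beta)\ge1/2$.
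\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The number $\lambda/2$ is Diophantine because
$\|q\lambda\|\le2\|q\lambda/2\|$. Since $\arctan$ is bi-Lipschitz on
$[0,1]$, Lemma~\ref{L:crit} and Theorem~\ref{T:cf} give
$\Hdim\NE(Q_\lambda)\ge1/2$. As in \cite{Ch}, the opposite inequality is
Masur's theorem.
\end{proof}

\emph{Waiting out a resonance.}
By \eqref{E:cf}, to choose $a_{n+1}$ is to choose $q_{n+1}\beta$ on an orbit
of the rotation by $q_n\beta$. It is therefore easy to keep
$\|q_{n+1}\beta\|$ comparable to $\|q_n\beta\|$. Bringing it down to a
prescribed size $1/D$ is harder: the orbit may miss the target if
$q_n\beta$ is very close to a rational with denominator at most $D$. All of
these resonances are detected by the single number $\|D!\,q_n\beta\|$. We
make no attempt to avoid them. By taking the better of two consecutive
values of $a_{n+1}$, we merely keep this number from dropping by more than
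half at each step. Meanwhile the range allowed for the partial quotients
grows doubly exponentially. By \eqref{E:dio}, after a bounded number of
steps the range is so large that the resonance no longer matters.

\smallskip
\emph{Outline.}
Section~\ref{S:cantor} contains the proof of Lemma~\ref{L:crit}, the
definition of a Cantor set in $S(\beta)$, and a dimension estimate.
Section~\ref{S:dio} derives Theorem~\ref{T:cf} from two counting lemmas,
which are proved in Section~\ref{S:count}. The appendix is not needed for
Theorem~\ref{T:main}. It shows that a variant of the argument reaches every
Liouville $\lambda$ for which the dimension is $1/2$.

\section{A Cantor set of nonergodic slopes}\label{S:cantor}

\subsection{An invariant function}
Following the usual method (compare \cite{V,MS,GP}), we obtain an invariant
function as a limit of step functions. Fix $\alpha$, put
$\sigma(v)=(-1)^{\lfloor v\rfloor}$, and for $k\in\Z$ define
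\[
 g_k(v)=\prod_{-|k|\le i<|k|}\sigma(v+i\alpha).
\]
The number of factors is even, so $g_k$ has period $1$. Cancelling common
factors gives
\begin{equation}\label{E:cob}
 g_k(v+\alpha)\,g_k(v)=\sigma(v+k\alpha)\,\sigma(v-k\alpha).
\end{equation}

\begin{lemma}[Congruent indices give close functions]\label{L:close}
Let $p,q$ be integers with $q\ge1$. If $k\equiv k'\pmod q$ and
$|k|,|k'|\le R$, then $g_kg_{k'}$ is constant outside a subset of $\R/\Z$
of measure at most $2R|q\alpha-p|$.
\end{lemma}

\begin{proof}
Assume $k\le k'$. For every $i\in\Z$ we have
$g_i(v)g_{i+1}(v)=\sigma(v+i\alpha)\sigma(v-(i+1)\alpha)$. Hence
\[
 g_k(v)g_{k'}(v)=\prod_{k\le i<k'}\sigma(v+i\alpha)
                 \prod_{-k'\le i<-k}\sigma(v+i\alpha).
\]
Discard the $v$ within $R|\alpha-p/q|$ of $\frac1q\Z$; they form a set of
measure at most $2R|q\alpha-p|$. For the remaining $v$, no factor changes
when $\alpha$ is replaced by $p/q$. Each residue class modulo $q$ occurs
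equally often in the two products, and $\sigma(v+ip/q)\sigma(v+i'p/q)$ is
independent of $v$ when $i\equiv i'\pmod q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:crit}]
Let $\beta=\lambda/2$. Unfold the table by the map
$(u,v,s)\mapsto(2s\|u\|,2\|v\|)$ from $(\R/\Z)^2\times\{\pm1\}$ to
$Q_\lambda$. The billiard flow in the direction of $(1,\alpha)$ becomes the
linear flow of slope $\alpha$ in $(u,v)$. The sign $s$ records the side of
the wall, and changes whenever the orbit crosses $\{u=0,\ \|v\|<\beta\}$.
Up to a null set, the return map to $\{u=0\}$ is therefore
\[
 (v,s)\mapsto(v+\alpha,\,f(v)s),\qquad f(v)=\sigma(v+\beta)\sigma(v-\beta).
\]
It suffices to find a measurable $g\colon\R/\Z\to\{\pm1\}$ with
$g(v+\alpha)g(v)=f(v)$ almost everywhere. Indeed, $\{s=g(v)\}$ is then an
invariant set of half the total measure.

Write $q_n\beta=j_n+x_n$ with $j_n\in\Z$ and $|x_n|=\|q_n\beta\|$, and
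consider the integers
\[
 k_n=(-1)^n(q_nj_{n+1}-q_{n+1}j_n)=(-1)^n(q_{n+1}x_n-q_nx_{n+1}).
\]
The second expression gives $|k_n|\le q_{n+1}(|x_n|+|x_{n+1}|)\le q_{n+1}$.
The first, with \eqref{E:cf}, gives for $n\ge1$
\[
 k_n\equiv(-1)^{n-1}q_{n-1}j_n\equiv k_{n-1}
 \quad\text{and}\quad k_np_n\equiv j_n\pmod{q_n}.
\]
Consequently
$\|k_n\alpha-\beta\|\le|k_n||\alpha-p_n/q_n|+|x_n|/q_n\le2/q_n\to0$.

By Lemma~\ref{L:close} with $p/q=p_n/q_n$, the function
$g_{k_{n-1}}g_{k_n}$ is constant outside a set of measure at most
$2(|x_{n-1}|+|x_n|+|x_{n+1}|)$. These measures are summable. By the
Borel--Cantelli lemma there are signs $\varepsilon_n$ such that
$\varepsilon_ng_{k_n}$ converges almost everywhere to a function $g$ with
values $\pm1$. Now put $k=k_n$ in \eqref{E:cob}. The right side depends only
on $k_n\alpha$ modulo $1$, and tends to $f(v)$ for $v\not\equiv\pm\beta$.
Thus $g(v+\alpha)g(v)=f(v)$ almost everywhere.
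\end{proof}

\subsection{Definition of the Cantor set}
A \emph{word} is a finite sequence $(a_1,\dots,a_n)$ of positive integers.
It determines $q_0,\dots,q_n$. We build a tree of words in which $q_{n+1}$
is typically about $q_n^{\,b}$, and in the end let $b\to1$. This rate of
growth is borrowed from \cite{Ch}.

Fix an irrational $\beta$, a real number $b>1$, an integer $N\ge2$ and a
positive multiple $n_0$ of $N$. Put
\[
 M_n=\lceil\exp(b^n)\rceil,\qquad
 L_n=(m^2)!\quad\text{where } m=N\lceil n/N\rceil.
\]

\begin{definition}[Children of a word]\label{D:child}
For $n\ge n_0$, the word $(a_1,\dots,a_{n+1})$ is a \emph{child} of
$(a_1,\dots,a_n)$ if $a_{n+1}\le M_n$ and
\begin{enumerate}
\item[(i)] when $N\nmid n$:\quad
 $\|q_n\beta\|\le\|q_{n+1}\beta\|\le3\|q_n\beta\|$ \ and \
 $\|L_nq_{n+1}\beta\|\ge\frac12\|L_nq_n\beta\|$;
\item[(ii)] when $N\mid n$:\quad $1/n^2\le\|q_{n+1}\beta\|\le5/n^2$.
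\end{enumerate}
\end{definition}

Let $\mathcal T$ be the tree formed by the word $(1,\dots,1)$ of length
$n_0$ and all of its descendants. The \emph{limit set} of a tree of words
is the set of numbers $[0;a_1,a_2,\dots]$ given by its infinite branches.

\begin{lemma}[Branches are summable]\label{L:sum}
Every word in $\mathcal T$ of length $n>n_0$ satisfies
\begin{equation}\label{E:size}
 \frac1{n^2}\le\|q_n\beta\|\le\frac{5\cdot3^N}{(n-N)^2}.
\end{equation}
Hence the limit set of $\mathcal T$ is contained in $S(\beta)$.
\end{lemma}

\begin{proof}
Let $m\ge n_0$ be the multiple of $N$ with $n-N\le m<n$. By (ii),
$\|q_{m+1}\beta\|$ lies in $[1/m^2,5/m^2]$. By (i), each of the fewer than
$N$ later steps multiplies it by a factor in $[1,3]$.
\end{proof}

\subsection{A lower bound for the dimension}
Sharper estimates of the following kind are known (see \cite{Lu}). Since
$b$ will tend to $1$ a crude one suffices, and it requires no control of
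gaps.

\begin{lemma}[Many children give large dimension]\label{L:dim}
Let $K_n,A_n$ be positive integers with $\log K_n\sim\log A_n\sim b^n$.
Suppose that in a rooted tree of words, each word of length $n$ has at
least $K_n$ children, all with $a_{n+1}\le A_n$. Then the limit set has
Hausdorff dimension at least $1/(2b)$.
\end{lemma}

\begin{proof}
Give the root mass $1$ and divide the mass of each word equally among its
children. This defines a probability measure $\mu$ on the limit set. Put
$B_n=b^n/(b-1)$, so that $\sum_{j<n}b^j\sim B_n$. Every word of length $n$
has mass at most $\exp(-(1+o(1))B_n)$.

The numbers whose expansions begin with a given word of length $n$ form an
interval of length $1/(q_n(q_n+q_{n-1}))\ge1/(2q_n^2)$, and these intervals
have disjoint interiors. Since $q_{j+1}\le(A_j+1)q_j$, those belonging to
the tree have length at least $\ell_n$, for a decreasing sequence
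$\ell_n=\exp(-(2+o(1))B_n)$. An interval $I$ with $\ell_{n+1}\le|I|<\ell_n$
meets at most two of them. As $B_{n+1}=bB_n$, for fixed $0<t<1/(2b)$ and
large $n$ we get
\[
 \mu(I)\le2\exp(-(1+o(1))B_n)\le\ell_{n+1}^{\,t}\le|I|^t.
\]
By the mass distribution principle \cite[\S4.1]{Fa}, the dimension is at
least $t$.
\end{proof}

\section{Use of the Diophantine condition}\label{S:dio}

Now let $\beta$ satisfy \eqref{E:dio}. Given $b>1$, choose $N\ge2$ so large
that
\begin{equation}\label{E:N}
 \rho:=\frac{\kappa\,b^{1-N}}{b-1}<1.
\end{equation}

\begin{proposition}[Every word has many children]\label{P:many}
If $n_0$ is large enough, every word in $\mathcal T$ of length $n$ has at
least $\lfloor M_n/(2n^2)\rfloor\ge1$ children.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:cf} assuming Proposition~\ref{P:many}]
Lemmas~\ref{L:sum} and~\ref{L:dim} give $\Hdim S(\beta)\ge1/(2b)$, and
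$b>1$ was arbitrary.
\end{proof}

We need one lemma for each case of Definition~\ref{D:child}. In both, $x$
and $y$ are real numbers and $M$ is a positive integer.

\begin{lemma}[Waiting]\label{L:wait}
If $0<\|x\|\le1/6$ and $L\in\Z$, then at least $\lfloor M\|x\|/2\rfloor$
integers $a\in[1,M]$ satisfy
\[
 \|x\|\le\|ax+y\|\le3\|x\|\quad\text{and}\quad
 \|L(ax+y)\|\ge\tfrac12\|Lx\|.
\]
\end{lemma}

\begin{lemma}[Resetting]\label{L:reset}
If $D\ge10$ is an integer and $\|D!\,x\|\ge D!/M$, then at least $M/(2D)$
integers $a\in[1,M]$ satisfy $1/D\le\|ax+y\|\le5/D$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:many} assuming the two lemmas]
Take $x=q_n\beta$, $y=q_{n-1}\beta$ and $M=M_n$, so that
$q_{n+1}\beta=a_{n+1}x+y$. If $N\nmid n$ and $n_0$ is large, then
$1/n^2\le\|x\|\le1/6$ by \eqref{E:size}, and Lemma~\ref{L:wait} with $L=L_n$
supplies the children.

Suppose $N\mid n$, and let $L=L_n=(n^2)!$. Lemma~\ref{L:reset} with $D=n^2$
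supplies the children, provided that
\begin{equation}\label{E:goal}
 \log\frac{L}{\|Lq_n\beta\|}\le b^n.
\end{equation}
Note that $\log L=O(n^3)$. Here and below the implied constants do not
depend on $n_0$ or on the word. If $n=n_0$, then $q_n\le2^n$, so the left
side of \eqref{E:goal} is $O(n^3)$ by \eqref{E:dio}. If $n>n_0$, put
$m=n-N+1$. Case (i) was used at each of the lengths $m,\dots,n-1$, always
with this same $L$. Hence
\[
 \|Lq_n\beta\|\ge2^{-N}\|Lq_m\beta\|\ge2^{-N}c\,(Lq_m)^{-\kappa}.
\]
Since $\log q_m\le\sum_{0\le j<m}\log(M_j+1)\le b^m/(b-1)+m$, the left side
of \eqref{E:goal} is at most $\rho\,b^n+O(n^3)$. By \eqref{E:N}, the
inequality \eqref{E:goal} holds in both cases once $n_0$ is large.
\end{proof}

\section{Counting orbit points in arcs}\label{S:count}

\begin{proof}[Proof of Lemma~\ref{L:wait}]
Changing the signs of both $x$ and $y$ if necessary and reducing modulo
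$1$, we may assume $x=\|x\|$. Consider a block of $\lceil1/x\rceil+1$
consecutive integers $a$. The first $\lceil1/x\rceil$ of the points $ax+y$
cut the circle into arcs of length at most $x$, so one of them lies in
$[x,2x)$. The next point lies in $[2x,3x)$. Both satisfy the first
condition. Their multiples by $L$ differ by $Lx$, so by the triangle
inequality one of them satisfies the second. Since
$\lceil1/x\rceil+1\le2/x$, there are at least $\lfloor Mx/2\rfloor$
disjoint blocks in $[1,M]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:reset}]
By Dirichlet's theorem there is a reduced fraction $p/q$ with $1\le q\le M$
and $|qx-p|<1/M$. If $q$ divided $D!$ we would have $\|D!\,x\|<D!/M$. Hence
$D<q\le M$.

Consider a block $a=a_0+i$, $0\le i<q$. The point $ax+y$ is within
$1/M<1/D$ of $a_0x+y+ip/q$. The latter points are equally spaced on the
circle, so at least $\lfloor2q/D\rfloor\ge q/D$ of them lie in $[2/D,4/D]$.
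The corresponding points $ax+y$ lie in $[1/D,5/D]\subset[0,1/2]$. Finally,
$[1,M]$ contains $\lfloor M/q\rfloor\ge M/(2q)$ disjoint blocks.
\end{proof}

This completes the proofs of Theorems~\ref{T:cf} and~\ref{T:main}.

\appendix
\section{Liouville parameters}

Boshernitzan showed, in the appendix to \cite{Ch}, that
$\Hdim\NE(Q_\lambda)=0$ for a residual set of $\lambda$. Let $\lambda$ be
irrational and let $r_k$ be the denominators of its convergents. By
\cite{CHM}, the dimension is $1/2$ if the P\'erez Marco condition
\begin{equation}\label{E:PM}
 \sum_{k\ge2}\frac{\log\log r_{k+1}}{r_k}<\infty
\end{equation}
holds, and is $0$ otherwise. In view of Lemma~\ref{L:crit} and Masur's
bound, the first of these assertions follows from the next theorem.

\begin{theorem}\label{T:PM}
If $\lambda$ satisfies \eqref{E:PM}, then $\Hdim S(\lambda/2)\ge1/2$.
\end{theorem}

To prove it we let the waiting time depend on the branch. The final
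accounting, in which about $\log\log r_{k+1}$ steps cost about $1/r_k$ each,
is that of \cite{CHM}.

\subsection{Fast and slow steps}
Let $\beta=\lambda/2$, keep $b$ and $M_n$ as before, and put
$y_n=1/\|q_n\beta\|$, an irrational number greater than $2$. We grow a new
tree from the empty word. Given a word of length $n$, choose a sign and
$z\in[0,1)$ so that $\pm q_n\beta\equiv1/y_n$ and $\pm q_{n-1}\beta\equiv-z$
modulo $1$. For $m\in\Z$ let $t_m=(m+z)y_n$. Then
$\pm q_{n+1}\beta\equiv(a_{n+1}-t_m)/y_n$, so
\[
 y_{n+1}=\frac{y_n}{|a_{n+1}-t_m|}\qquad\text{whenever } |a_{n+1}-t_m|<1.
\]

Call $m\in[1,2M_n]$ \emph{good} if $2\|t_m\|\ge\min(\frac14,M_n\|y_n\|)$.
For $h=\min(M_n,\lfloor1/(2\|y_n\|)\rfloor)$ we have
$\|t_{m+h}-t_m\|=h\|y_n\|\ge\min(\frac14,M_n\|y_n\|)$. So for each
$m\in[1,M_n]$ one of $m$ and $m+h$ is good, and there are at least $M_n/2$
good values.

Each good $m$ gives one child, as follows. Put $\tau=\|t_m\|>0$. The two
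integers adjacent to $t_m$ are at distances $\tau$ and $1-\tau$ from it. If
$y_n/\tau\le2^{n+1}y_0$, let $a_{n+1}$ be the nearer one and call step $n$
\emph{fast}; then $y_{n+1}\ge2y_n$. Otherwise let $a_{n+1}$ be the farther
one and call the step \emph{slow}; then $y_n<y_{n+1}\le2y_n$, and
\begin{equation}\label{E:slow}
 \frac1{y_n}-\frac1{y_{n+1}}=\frac{\tau}{y_n}<2^{-n-2},\qquad
 y_{n+1}-y_n=\tau y_{n+1}\ge\min(\tfrac14,M_n\|y_n\|).
\end{equation}
By induction, $y_n$ increases and $y_n\le2^ny_0$. The $t_m$ with $m\ge1$
exceed $2$ and are more than $2$ apart. Hence different good $m$ give
different positive integers $a_{n+1}=O(2^nM_n)$. By Lemma~\ref{L:dim}, the
limit set has dimension at least $1/(2b)$.

\subsection{Summability}

\begin{lemma}[Long waits force good approximations]\label{L:run}
There is a constant $C=C(\beta,b)$ with the following property. Suppose
$y_n^2\le2^{n-2}$ and steps $n,\dots,n+N$ are slow, where $N\ge1$. Then the
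integer $d$ nearest to $y_n$ satisfies $b^N\le C+\log(1/\|d\beta\|)$.
\end{lemma}

\begin{proof}
By the first part of \eqref{E:slow},
\[
 \frac1{y_n}-\frac1{y_{n+N+1}}<2^{-n-1}\le\frac1{8y_n^2}
 <\frac1{y_n}-\frac1{y_n+1/4},
\]
so $y_{n+N+1}<y_n+\frac14$. The second part now gives
\[
 M_j\|y_j\|\le y_{j+1}-y_j<\tfrac14\qquad(n\le j\le n+N).
\]
In particular $|y_n-d|<\frac14$, so $d$ is the integer nearest to each of
$y_n,\dots,y_{n+N+1}$. Thus
$2\|y_j\|\le y_{j+1}-y_j\le\|y_j\|+\|y_{j+1}\|$, and $\|y_j\|$ is
nondecreasing in this range. For $j=n$ and $j=n+1$ it follows that
\[
 \|dq_j\beta\|=\|d/y_j\|\le|d-y_j|\le\|y_{n+N}\|<\frac1{4M_{n+N}}.
\]
Since $d=\pm(p_{n+1}dq_n-p_ndq_{n+1})$, we get
$\|d\beta\|\le q_{n+1}/M_{n+N}$. Finally $\log q_{n+1}\le Cb^n$ for a
suitable $C$, so $\log(1/\|d\beta\|)\ge b^n(b^N-C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PM}]
As $b>1$ is arbitrary, it remains to show that $\sum1/y_n<\infty$ on every
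branch. Cut the sequence of steps into \emph{runs} by making a cut after
each fast step. The indices with $y_n^2>2^{n-2}$ contribute a finite sum.
In each run that contains any other index, call the first such index the
\emph{leader}.

Let $n$ be a leader, let $d\ge2$ be the integer nearest to $y_n$, and define
$k$ by $r_k\le d<r_{k+1}$. The best approximation property of convergents
\cite{Kh} gives $\|d\beta\|\ge\frac12\|d\lambda\|\ge1/(4r_{k+1})$. By
Lemma~\ref{L:run}, the run has $O(\log\log r_{k+1})$ indices from $n$ on,
and each contributes at most $1/y_n$. The value $y_n$ at least doubles from
one leader to the next, and $y_n\ge r_k/2$. So the sum of $1/y_n$ over all
leaders with a given $k$ is at most $4/r_k$. The total is finite by
\eqref{E:PM}.
\end{proof}

\begin{thebibliography}{KMS}

\bibitem[Ch]{Ch} Y.~Cheung, Hausdorff dimension of the set of nonergodic
directions (with an appendix by M.~Boshernitzan), \emph{Ann. of Math.}
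\textbf{158} (2003), 661--678.

\bibitem[CHM]{CHM} Y.~Cheung, P.~Hubert, and H.~Masur, Dichotomy for the
Hausdorff dimension of the set of nonergodic directions, \emph{Invent.
Math.} \textbf{183} (2011), 337--383.

\bibitem[Fa]{Fa} K.~Falconer, \emph{Fractal Geometry: Mathematical
Foundations and Applications}, Wiley, Chichester, 1990.

\bibitem[GP]{GP} M.~Guenais and F.~Parreau, Valeurs propres de
transformations li\'ees aux rotations irrationnelles et aux fonctions en
escalier, preprint (2006), arXiv:math/0605250.

\bibitem[KMS]{KMS} S.~Kerckhoff, H.~Masur, and J.~Smillie, Ergodicity of
billiard flows and quadratic differentials, \emph{Ann. of Math.}
\textbf{124} (1986), 293--311.

\bibitem[Kh]{Kh} A.~Ya.~Khintchine, \emph{Continued Fractions}, Noordhoff,
Groningen, 1963.

\bibitem[Lu]{Lu} T.~{\L}uczak, On the fractional dimension of sets of
continued fractions, \emph{Mathematika} \textbf{44} (1997), 50--53.

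\bibitem[Ma]{Ma} H.~Masur, Hausdorff dimension of the set of nonergodic
foliations of a quadratic differential, \emph{Duke Math. J.} \textbf{66}
(1992), 387--442.

\bibitem[MS]{MS} H.~Masur and J.~Smillie, Hausdorff dimension of sets of
nonergodic measured foliations, \emph{Ann. of Math.} \textbf{134} (1991),
455--543.

\bibitem[V]{V} W.~Veech, Strict ergodicity in zero dimensional dynamical
systems and the Kronecker--Weyl theorem mod $2$, \emph{Trans. Amer. Math.
Soc.} \textbf{140} (1969), 1--34.

\bibitem[W]{W} Y.~Wei, Dichotomy for the Hausdorff dimension of nonergodic
directions on translation surfaces, preprint (2025), arXiv:2507.15870.

\bibitem[WY]{WY} Y.~Wei and P.~Yang, Hausdorff dimension of non-uniquely
ergodic directions in eigenform loci, preprint (2026), arXiv:2607.24181.

\end{thebibliography}

\end{document}
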